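# Infinitely many reentrant localization transitions in a composite potential, and multiple reentrance beyond the dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain with a periodic and a quasiperiodic potential can regain extended states after it has localized. Simulations have shown a few such recoveries and have suggested that repeated recovery requires a two-site unit cell. We prove that the two-site chain can recover infinitely often. At a suitable fixed frequency and staggering, a phase with positive Lyapunov exponent at every energy alternates with a phase that has absolutely continuous spectrum, and the transitions accumulate where the quasiperiodic strength is twice the hopping. The cause is a crossing of two levels, one from each band, near which the chain reproduces itself on a smaller scale. We also prove that the two-site cell is not necessary: for every periodic frequency $\alpha$ with even denominator, any prescribed number of recoveries occurs on an open set of parameters.

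## I. INTRODUCTION

Quasiperiodic potentials allow a localization transition in one dimension. In the Aubry–André–Harper model it occurs once, when the potential strength $\lambda$ reaches twice the hopping [1]. With a second modulation the response need not be monotonic, and localized states can become extended again as $\lambda$ grows. This reentrance was found numerically in chains with dimerized hopping [2] and with a staggered potential [3].

Chang *et al.* [4] added a periodic potential of frequency $\alpha$ to the Aubry–André–Harper chain. They observed three recovery windows at $\alpha=1/2$, and concluded from scans over $\alpha$ that multiple reentrance requires this dimer cell. A later study traced recovery to crossings between a gap edge and a branch of the Lyapunov exponent, which were located numerically [5]. Reentrance has also been simulated in double mosaic chains and trimer ladders [6]. Yildiz and Tanatar recently proved that one recovery occurs in a different model, made of weakly coupled dimers [7]. These works leave open how often the composite-potential chain can recover, and whether its cell must be a dimer.

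Here we show that the number of recoveries can be infinite, and that every even period supports arbitrarily many. Between recoveries the entire spectrum is localized. Several ideas in the proof have earlier sources. Fedotov and Klopp showed that resonances between two wells create islands of absolutely continuous spectrum in adiabatic continuum operators [8]. Semiclassical renormalization was developed for Harper's equation by Wilkinson and by Helffer and Sjöstrand [9]. Gonçalves *et al.* followed the harmonics of commensurate approximants [10], and Bjerklöv and Krikorian deduced spectral type from nearby rational frequencies [11]. Our new ingredient is a renormalization step that reproduces the staggered chain while controlling all energies.

Section II defines the model and its phases. Section III states and proves the results, first for the dimer and then for longer cells. Section IV concludes.

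## II. MODEL AND APPROACH

We study the infinite chain

$$
(Hu)_n=u_{n+1}+u_{n-1}+w_nu_n,\qquad
w_n=V\cos(2\pi\alpha n+\phi_v)+\lambda\cos(2\pi\beta n+\theta). \tag{1}
$$

The hopping is the energy unit, and its sign has been gauged away. The rational number $\alpha$ has denominator $q$, and we put $g=\lambda/2$. For irrational $\beta$ the spectrum $\Sigma$ does not depend on $\theta$.

Let $S(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix}$. The cell matrix $S(E-w_q)\cdots S(E-w_1)$ defines a cocycle over $\theta\mapsto\theta+2\pi q\beta$. Let $L(E,\varepsilon)$ be its Lyapunov exponent per cell at complex phase $\theta+i\varepsilon$. We use three standard facts.

**(F1)** For irrational $\beta$, the function $L(E,\cdot)$ is even, convex and piecewise linear with integer slopes. It is constant and positive near $0$ exactly when the cocycle is uniformly hyperbolic, that is, when $E\notin\Sigma$ [12].

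**(F2)** The exponent of an analytic cocycle is jointly continuous in the cocycle and the frequency at every irrational frequency [13].

**(F3)** Consider a product of $n$ matrices from a compact family, and fix $\delta>0$. If consecutive factors are close enough, its norm is at most $C_\delta e^{\delta n}$ times the product of their spectral radii. If every matrix in the family has a simple eigenvalue of largest modulus, the matching lower bound holds. Both statements follow by freezing the factors over blocks of fixed length, using an invariant cone field for the second.

A spectral energy is *subcritical* if $L(E,\varepsilon)=0$ for small $\varepsilon$. By (F1),

$$
L(E,\varepsilon)<\varepsilon\ \text{ for some }\varepsilon>0\quad\Longrightarrow\quad E\text{ is subcritical or }E\notin\Sigma. \tag{2}
$$

As in Refs. [5,7], we call the chain *localized* if $\inf_E L(E,0)>0$, and say that it has *extended states* if some spectral energy is subcritical. Herman's bound $L\ge q\ln g$ shows that it is localized for $\lambda>2$ [14].

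By Kotani's theorem, absolutely continuous spectrum is present exactly when $L(E,0)$ vanishes on a set of positive measure [15]. For Diophantine $\beta$, the spectrum is purely absolutely continuous on the subcritical energies [16].

Both phases are open conditions among irrational $\beta$, by (F2), Eq. (2) and continuity of the spectrum. They also survive any sufficiently small periodic perturbation, as one sees by passing to a common cell. We say that the chain *alternates $N$ times* if there are couplings

$$\lambda_1^{e}<\lambda_1^{l}<\dots<\lambda_N^{e}<\lambda_N^{l}$$

with extended states at each $\lambda_n^e$ and a localized chain at each $\lambda_n^l$.

## III. RESULTS

**Theorem 1.** *Let $\alpha=1/2$ and $\phi_v=0$. Every neighborhood of $(0,2)$ contains a pair $(\beta,V)$, with $\beta$ irrational, for which there is an infinite sequence*

$$\lambda_1^{e}<\lambda_1^{l}<\lambda_2^{e}<\lambda_2^{l}<\cdots\longrightarrow2$$

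*with the following properties. At each $\lambda_n^l$ the chain is localized. At each $\lambda_n^e$ it has extended states and absolutely continuous spectrum.*

**Theorem 2.** *Let $\alpha$ have even denominator $q\ge4$, and let $N\ge1$. There is a nonempty open set of $(\beta,V,\phi_v)$ on which the chain alternates $N$ times whenever $\beta$ is irrational.*

By openness, any finite part of the cascade in Theorem 1 also occurs on an open set of parameters, which includes Diophantine frequencies.

### A. Commensurate dimer chains

Until Sec. III E we take $w_n=V(-1)^n+2g\cos(\pi\omega n+\theta)$, where $\omega=2\beta$. Write $z=(E,V,g)$ and $z^*=(-E,V,g)$. A reduced fraction $\omega=p/m$ is *admissible* if $p+m$ is odd. For such a fraction, let $F$ be $(-1)^p$ times the trace of the transfer matrix over $2m$ sites.

We also need the $4\times4$ dual transfer matrix. In $2\times2$ blocks, put

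$$
\hat A(k)=\begin{pmatrix}g^{-1}(E-V\sigma_z-2\cos k\,\sigma_x)&-1\\1&0\end{pmatrix},\qquad
\Xi=\begin{pmatrix}\sigma_z&0\\0&\sigma_z\end{pmatrix},
$$

so that $\hat A(k+\pi)=\Xi\hat A(k)\Xi$. Define

$$Q(k)=\Xi^p\hat A(k+\pi\omega(m-1))\cdots\hat A(k).$$

The next lemma combines Chambers' formula with spectral duality [17].

**Lemma 1.** *There are real polynomials $t,d$ in $E,V,g^{\pm1}$, with $t$ odd and $d$ even in $E$, such that*

$$
F+2=g^{2m}(\xi^2-t\xi+d),\qquad \xi=2\cos m\theta. \tag{3}
$$

*With $k_*=\pi(p+1)/2m$ and $\xi=\zeta+\zeta^{-1}$,*

$$
\zeta^{-2}\det(\zeta-Q(k))=\xi^2-t\xi+d-4g^{-2m}\sin^2m(k-k_*). \tag{4}
$$

*Proof.* The function $F$ is a trigonometric polynomial in $\theta$ with leading terms $g^{2m}e^{\pm2im\theta}$. Reflection makes it even, and translation by one cell makes it $2\pi/m$-periodic. This gives Eq. (3). The substitution $\theta\mapsto\theta+\pi+\pi\omega$ sends $w_n$ to $-w_{n+1}$ and $\xi$ to $-\xi$, which gives the parities.

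Every sequence with $u_{n+2m}=e^{2imk}u_n$ has a unique expansion

$$
u_n=\sum_{l=0}^{m-1}\hat u_l^{(n\bmod2)}e^{in(k+\pi\omega l)+il\theta},\qquad
\hat u_{l+m}=e^{-im\theta}\sigma_z^p\hat u_l .
$$

The equation $Hu=Eu$ becomes the recursion with transfer matrices $\hat A(k+\pi\omega l)$. Hence $e^{-im\theta}$ is an eigenvalue of $Q(k)$ exactly when $F=2(-1)^p\cos2mk$. For generic $k$ this gives four distinct eigenvalues, which proves Eq. (4). ∎

The eigenvalues of $Q$ therefore solve $\zeta+\zeta^{-1}=\xi_\pm$, where

$$
\xi_\pm(k,z)=\frac t2\pm\sqrt{W^2+4g^{-2m}\sin^2m(k-k_*)},\qquad W^2=\frac{t^2}4-d. \tag{5}
$$

Call a real point $(\omega,z)$ *stably localized* if $L(E,0)$ has a positive lower bound over all nearby points with irrational frequency. Such points form an open set.

**Lemma 2.** *Let $\omega=p/m$ be admissible and $z$ real.*

*(a) There is an absolute constant $K\ge3$ such that $(\omega,z)$ is stably localized whenever $\frac12\le g^{2m}\le1$ and $|t|+|d|\ge K$.*

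*(b) Suppose that $|F+1|<10^{-2}$ for $|\mathrm{Im}\,\theta|\le1/m$. Then there is an interval $\mathcal I\ni E$ such that, for all nearby parameters with irrational frequency, $\mathcal I\cap\Sigma$ is nonempty and subcritical. At nearby admissible fractions $p'/m'$, the trace varies with real $\theta$ by at most $Ce^{-m'/2m}$ on $\mathcal I$.*

*Proof.* (a) If $|d|\ge10|t|+100$, then $|F|>2$ for all real $\theta$, and (F3) applies. Otherwise $|t|$ is large. Put $\varepsilon_1=(\ln100)/m$. On the lines $\mathrm{Im}\,\theta=\varepsilon_1$ and $2\varepsilon_1$, the term $t\xi$ dominates Eq. (3). By (F3), $mL=\ln|t|+O(1)$ on both lines at nearby frequencies, with an absolute error bound. Convexity gives

$$L(E,0)\ge2L(E,\varepsilon_1)-L(E,2\varepsilon_1)\ge(\ln|t|-C)/m>0 .$$

(b) Choose $\mathcal I$ so that the hypothesis holds on it. The $m$-cell matrix has spectral radius below $e^{1/4}$ on the strip. By (F3), products of $n$ cells are bounded there by $Ce^{n/2m}$ for all nearby parameters. Now Eq. (2) applies. The interval meets $\Sigma$ by strong convergence, because it lies in the spectrum of the periodic chain. Finally, the same bound gives $|F'|\le Ce^{m'/2m}$ on the strip for the trace $F'$ at $p'/m'$. Its nonconstant harmonics have order at least $m'$, so Cauchy's estimate gives the last claim. ∎

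We now define the configuration that will reproduce itself. An admissible $\omega$ and a real $V_0$ form a *threshold* if the following hold, with $z_0=(0,V_0,1)$.

**(T1)** At $z_0$ we have $d=-4$, and $\partial_Et$, $\partial_Vd$, $\partial_gd$ are nonzero.

**(T2)** For each real $E\ne0$, the point $(E,V_0,1)$ is stably localized or satisfies

$$t\ne0,\qquad W^2>0,\qquad |t|/2+W>2. \tag{6}$$

Condition (6) implies that every $Q(k)$ has a simple eigenvalue of largest modulus, and that this modulus exceeds $1$. At a threshold,

$$\xi_\pm(k,z_0)=\pm2\sqrt{1+\sin^2m(k-k_*)} .$$

The three components of

$$a=(a_E,a_V,a_g)=\nabla_z\xi_+(k_*,z_0)=\left(\tfrac12\partial_Et,\,-\tfrac14\partial_Vd,\,-\tfrac14\partial_gd\right)$$

are nonzero. For $\omega=0/1$ one finds

$$t=2E/g,\qquad d=(E^2-V^2)/g^2, \tag{7}$$

so $(\omega,V_0)=(0,2)$ is a threshold. There the modulation is just strong enough for the bottom of the upper band to reach the top of the lower band.

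### B. Reduction to two wells

Fix a threshold. Choose integers $r,s$ with $sm-pr=1$ and $0\le r<m$, and put

$$\omega'=\frac{p'}{m'}=\frac{Mp+s}{Mm+r},\qquad \tau=\frac\pi{m'},\qquad k_j=k_*-\frac\pi{2m}+j\tau .$$

We let $M\to\infty$ through integers of the parity that makes $\omega'$ admissible. Primes refer to $\omega'$. The positive constants $c,C$ may depend on the threshold and may change from line to line. Set

$$\ell=\frac1\pi\int_0^\pi\operatorname{arsinh}(\sin x)\,dx>0 .$$

**Lemma 3.** *On a fixed complex neighborhood $U$ of $z_0$ there is a holomorphic symmetric tridiagonal $M\times M$ matrix $\mathcal J(z)$, real for real $z$, with diagonal entries $\xi_+(k_j,z)+O(\tau)$ and off-diagonal entries $-1+O(\tau)$. The corrections are values at $k_j$ of functions whose derivatives in $k$ and $z$ are also $O(\tau)$. Its determinant $D$ satisfies*

$$
\begin{aligned}
t'&=\gamma_1D(z)+\gamma_2D(z^*)+O(e^{(\ell-c)M}),\\
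d'&=\gamma_3D(z)D(z^*)+O(e^{(2\ell-c)M}).
\end{aligned} \tag{8}
$$

*The coefficients are real for real $z$. Uniformly on $U$, $\gamma_1$ and $\gamma_2$ converge to nonvanishing functions, and $\gamma_3-\gamma_1\gamma_2\to0$.*

*Proof. Step 1: blocks.* Let

$$B(k)=\Xi^p\hat A(k+\pi\omega'(m-1))\cdots\hat A(k)=Q(k)+O(\tau).$$

Since $\pi m\omega'=\pi p+\tau$,

$$Q'(k_0)=G\,B(k_{M-1})\cdots B(k_0),\qquad G=\Xi^s\hat A(k_M+\pi\omega'(r-1))\cdots\hat A(k_M).$$

The matrix $G$ tends to an invertible matrix $G_0$. Grouping $m+r$ factors in two ways, and using $sm-pr=1$, gives

$$G_0\,Q(k_0+\pi/m)=Q(k_0)\,G_0. \tag{9}$$

The real matrix $\Gamma=\operatorname{diag}(i\sigma_y,-i\sigma_y)$ anticommutes with $\Xi$ and satisfies $\hat A(z)\Gamma=-\Gamma\hat A(z^*)$. Because $p+m$ is odd,

$$B(z)\Gamma=-\Gamma B(z^*), \tag{10}$$

and the same holds for $Q$.

*Step 2: a frame.* Let $Q_+$ be the restriction of $Q$ to the spectral plane belonging to $\xi_+$. It has determinant $1$ and trace $\xi_+$. At $z_0$ it is hyperbolic on $[k_0,k_0+\pi/m]$, except at $k_*$. There it is not the identity, because the trace on $SL_2$ is stationary at the identity while $a_E\neq0$.

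The quadratic form $x\mapsto\det(x,Q_+^{-1}x)$ is thus indefinite for $k\ne k_*$ and has rank one at $k_*$. It has a simple eigenvalue of one fixed sign on the whole interval. Take the corresponding analytic eigenvector $x(k)$, and extend it to nearby $z$ by spectral projection. The $4\times2$ frame $P_0=(x,-Q_+^{-1}x)$ obeys $QP_0=P_0S(\xi_+)$. By Eq. (10), the frame $(P_0(z),\Gamma P_0(z^*))$ brings $Q$ to the form $S_+\oplus S_-$, where

$$S_+=S(\xi_+(z)),\qquad S_-=-S(\xi_+(z^*)).$$

*Step 3: decoupling.* We use Neishtadt's truncation method [18]. Write $B(k)$ in the frames at $k$ and $k+\tau$. Its blocks $B_{ab}$ differ from those of $S_+\oplus S_-$ by $O(\tau)$. The graph of a $2\times2$ matrix $Z(k)$ is invariant when

$$Z(k+\tau)\,[B_{11}+B_{12}Z(k)]=B_{21}+B_{22}Z(k).$$

Rewrite this as $ZS_+-S_-Z=\mathcal N(Z)$. The linear map on the left is invertible, since $S_\pm$ have disjoint spectra. The right side consists of $[Z(k)-Z(k+\tau)]S_+$ and terms with coefficients $O(\tau)$.

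Iterate from $Z=0$ on a complex neighborhood of the $k$-interval, narrowing it by $C\tau$ at each step. For large $C$, Cauchy's estimate makes each step a contraction by $1/2$. After $c/\tau$ steps we have $Z=O(\tau)$ and a residual $O(e^{-cM})$, on a neighborhood of fixed size.

The induced matrix on the graph is $C_0=B_{11}+B_{12}Z=S_++O(\tau)$. Use the rows $(1,0)$ and $(1,0)C_0(k-\tau)^{-1}$ as new coordinates. This changes the frame by $O(\tau)$ and gives $P=P_0+O(\tau)$ with

$$
B(k)P(k)=P(k+\tau)\,T(k)+O(e^{-cM}),\qquad T=\begin{pmatrix}\varsigma&-b\\1&0\end{pmatrix},
$$

where $\varsigma=\xi_++O(\tau)$ and $b=1+O(\tau)$. Let $\mathcal J$ have diagonal entries $\varsigma(k_j)$, $0\le j<M$, and off-diagonal entries $-\sqrt{b(k_j)}$, $1\le j<M$. Then $Y=T(k_{M-1})\cdots T(k_0)$ has $Y_{11}=D$. The derivative bounds follow from Cauchy's estimate.

*Step 4: multiplication.* At $z_0$ the spectral radius of $Q(k)$ is

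$$\varrho(k)=\exp\operatorname{arsinh}|\sin m(k-k_*)|,\qquad \prod_j\varrho(k_j)=e^{(\ell+o(1))M}.$$

Fix $\delta\ll c$ and shrink $U$. By (F3), every product of consecutive factors $B$ or $T$ is bounded by $e^{\delta M}$ times the corresponding product of the $\varrho(k_j)$. Let $\mathbf P=(P(z),\Gamma P(z^*))$. Telescoping and Eq. (10) give

$$\mathbf P(k_M)^{-1}B(k_{M-1})\cdots B(k_0)\mathbf P(k_0)=Y(z)\oplus(-1)^MY(z^*)+O(e^{(\ell-c)M}).$$

Let $Y_L$ and $Y_R$ be the products of the first and last $\lfloor M/4\rfloor$ factors of $Y$. On these ranges $|\varsigma|>2.2$, so their upper left entries have modulus at least $1$. Their determinants are bounded. Up to $O(1)$, therefore, $Y_L$ is its first column times the row $\mathbf y=(1,Y_{L,12}/Y_{L,11})$. Likewise $Y_R$ is the column $\mathbf x=(1,Y_{R,21}/Y_{R,11})^{\mathsf T}$ times its first row.

These ratios are contracting continued fractions. Hence $\mathbf y$ and $\mathbf x$ converge to the expanding left and right eigenvectors of $S_+(k_0)=S_+(k_0+\pi/m)$. Each of the two ranges contributes at least $e^{cM}$ to $\prod\varrho(k_j)$, so

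$$Y=D\,\mathbf x\mathbf y+O(e^{(\ell-c)M}).$$

Up to this error, $Q'(k_0)$ is similar to a matrix of rank at most two. Its nonzero eigenvalues are those of $\mathcal G\operatorname{diag}(D(z),(-1)^MD(z^*))$. Here $\mathcal G$ is the $2\times2$ matrix obtained by sandwiching $\mathbf P(k_0)^{-1}G\,\mathbf P(k_M)$ between the vectors $\mathbf y$ and $\mathbf x$ of the two channels.

By Eq. (9), the limit of $\mathbf P(k_0)^{-1}G\,\mathbf P(k_M)$ commutes with $(S_+\oplus S_-)(k_0)$, which has four distinct eigenvalues. So $\mathcal G$ tends to an invertible diagonal matrix. Finally, Eq. (4) gives $t'=\operatorname{tr}Q'$ and $d'=\operatorname{tr}\wedge^2Q'+O(1+|g|^{-2m'})$. The last term is negligible for small $U$, and Eq. (8) follows. ∎

**Lemma 4.** *For real $z=z_0+O(1/M)$, let $\mu_1<\mu_2<\cdots$ be the eigenvalues of $\mathcal J(z)$. For each fixed $i$,*

$$\mu_1=O(1/M),\qquad M(\mu_i-\mu_1)\to2\pi(i-1),\qquad \nabla_z\mu_i\to a .$$

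*If $\mu_i=O(M^{-3})$, then $\Pi=\prod_{l\ne i}\mu_l$ satisfies $|\Pi|=e^{(\ell+o(1))M}$.*

*Proof.* The first part is the harmonic approximation [19]. With zero boundary values, the quadratic form of $M\mathcal J$ is

$$M\sum_j(1+O(\tau))|u_{j+1}-u_j|^2+\sum_j\big[M(\xi_+(k_j,z_0)-2)+\chi_M(k_j)\big]|u_j|^2 ,$$

where $\chi_M$ is uniformly bounded and Lipschitz. States of bounded energy are compact on the scale $j-M/2\sim\sqrt M$. By min–max, the low eigenvalues minus $\chi_M(k_*)$ converge to those of $-\partial_x^2+\pi^2x^2$. The eigenvectors concentrate at $k_*$, so the Hellmann–Feynman formula gives the gradient.

Comparison with the discrete Laplacian gives $\mu_l\ge c(l/M)^2-C/M$. If $\mu_i=O(M^{-3})$, we also have $|\mu_l|\ge c/M$ for $l\ne i$. Together these give $|\mu_l|\ge c(l/M)^2$ for $l\neq i$, so the logarithms are uniformly integrable. By the Kac–Murdock–Szegő theorem [20], the eigenvalue distribution tends to that of $2\sqrt{1+\sin^2x}-2\cos\vartheta$ on $[0,\pi]^2$. The mean logarithm of this function is $\ell$. ∎

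### C. A level crossing reproduces the chain

When $\mu_i=0$ at $E=0$, the $i$th levels of the two wells cross. We show that the trace then takes the form (7) again.

**Lemma 5.** *Fix $i$, and let $z_M=(0,V_M,g_M)=z_0+O(1/M)$ be real with $\mu_i(z_M)=0$. There are a real $\Lambda$ with $|\Lambda|=e^{(\ell+o(1))M}$ and a real point $\hat z=(0,\hat V,\hat g)=z_M+o(M^{-3})$ with the following properties. We may prescribe either $\hat V=V_M$ or $\hat g=g_M$. In the variables*

$$e=\Lambda a_EE,\qquad v=\Lambda\,[a_V(V-\hat V)+a_g(g-\hat g)],$$

*we have*

$$t'=2e\,(1+o(1))\quad\text{for }|z-z_M|\le M^{-3}/2, \tag{11}$$

$$d'=e^2-v^2+o(1)\quad\text{for bounded }\Lambda(z-\hat z). \tag{12}$$

*Both hold for complex $z$, so they may be differentiated with respect to $\Lambda z$.*

*Proof.* Work on the polydisc of radius $\rho=M^{-3}$ about $z_M$. Take the Schur complement of $\mathcal J(z)$ with respect to the null vector of $\mathcal J(z_M)$. By Lemma 4, the complementary block has inverse $O(M)$ and determinant $\Pi(1+O(M^2\rho))$. Thus

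$$D(z)=\Pi\,[\tilde v+\tilde e+o(\rho)],\qquad \tilde e=a_EE,\quad \tilde v=a_V(V-V_M)+a_g(g-g_M).$$

Since $t'$ vanishes at $E=0$, Eq. (8) forces $\gamma_1+\gamma_2\to0$ at $z_0$. With $\Lambda=\gamma_1(z_M)\Pi$, it follows that

$$t'=\Lambda\,[2\tilde e+o(\rho)],\qquad d'=\Lambda^2[\tilde e^2-\tilde v^2+o(\rho^2)]. \tag{13}$$

Cauchy's estimate and the oddness of $t'$ give Eq. (11).

The error in $d'$ may still be exponentially large. We remove it by finding an exact degeneracy. Put

$$f=4-2t'+d'=g^{-2m'}(F'+2)\big|_{\theta=0}.$$

By Eq. (13), $f=\Lambda^2[\tilde e^2-\tilde v^2+o(\rho^2)]$.

At $\theta=0$ the potential is symmetric about the sites $0$ and $m'$. Let $\psi$ and $\varphi$ be the even and odd solutions with $\psi_0=\varphi_1=1$, and write $\partial u_n=(u_{n+1}-u_{n-1})/2$. Reflecting about $m'$ shows that the trace over $2m'$ sites satisfies

$$\operatorname{tr}+2=4\psi\,\partial\varphi,\qquad \operatorname{tr}-2=4\varphi\,\partial\psi,\qquad \varphi_{2m'}=2\varphi\,\partial\varphi ,$$

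with the right sides evaluated at $m'$. Up to a nonvanishing factor, $f$ is therefore a product $f_\psi f_\varphi$ of two real polynomials. The closure of each spectral gap contains exactly one zero of $\varphi_{2m'}$ [21]. By the displayed identities this zero is an edge. So in an open gap where $f<0$, one edge is a zero of $f_\varphi$ and the other is a zero of $f_\psi$.

Fix $V=V_M$ or $g=g_M$, as prescribed, and use $(\tilde e,\tilde v)$ as coordinates. Let $\rho_1$ be a small fixed multiple of $\rho$. For complex $|\tilde v|\le\rho_1$, Rouché's theorem gives exactly two zeros of $f$ in $|\tilde e|<2\rho_1$, and none on the boundary. At $\tilde v=\rho_1$ they are real and bound a gap, so each factor has one. This remains true for all $\tilde v$ by continuity.

The two zeros are therefore holomorphic functions of $\tilde v$, real for real $\tilde v$. Their difference is $\pm2\tilde v+o(\rho)$ on the circle $|\tilde v|=\rho_1$, with a fixed sign, and hence throughout the disc. It vanishes at a real $\tilde v=o(\rho)$. We obtain a real point $z_c=(E_c,\hat V,\hat g)$ at which both factors vanish. There $f$ and its full gradient are zero.

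On the half polydisc, the Hessian of $f$ is $\Lambda^2$ times that of $\tilde e^2-\tilde v^2$, up to $o(\Lambda^2)$. Expanding about $z_c$ gives

$$\partial_Ef(\hat z)=-2\Lambda^2a_E^2E_c(1+o(1)).$$

Since $d'$ is even in $E$, we also have $\partial_Ef(\hat z)=-4\Lambda a_E(1+o(1))$. Thus $\Lambda a_EE_c\to2$, and $f=(e-2)^2-v^2+o(1)$ for bounded $\Lambda(z-\hat z)$. Substituting into $d'=f-4+2t'$ proves Eq. (12). ∎

### D. The infinite cascade

**Proposition 6.** *Let $(\omega,V_0)$ be a threshold with $|V_0-2|<1$. For all large $M$ of the chosen parity there is $V'=V_0+O(1/M)$ such that:*

*(i) $(\omega',V')$ is a threshold with $a_g'>0$.*

*(ii) For some $g^l$ with $1-g^l=e^{-(\ell+o(1))M}$, the point $(\omega',E,V',g^l)$ is stably localized for every real $E$.*

*(iii) If $a_g>0$, then Lemma 2(b) applies at $(\omega',E,V',g^e)$ for some $E$ and some $g^e$ with $c/M\le1-g^e\le C/M$.*

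*Proof.* By Lemma 4 there is $V_M=V_0+O(1/M)$ with $\mu_1(0,V_M,1)=0$. Apply Lemma 5 with $\hat g=1$. By Eq. (12) we can solve $d'(0,V',1)=-4$ with $v=2\operatorname{sgn}(\Lambda a_g)+o(1)$. Differentiating Eqs. (11) and (12) gives (T1), and this choice of sign gives $a_g'>0$.

Put $g^l=1-3K/|\Lambda a_g|$. We examine all real energies at $V=V'$ and $g\in\{1,g^l\}$. In both cases $g^{2m'}\to1$, so Lemma 2(a) is available. Fix a small $\eta>0$.

*Range $|E|\ge\eta$.* Energies with $|E|\geq10$ are far from the spectrum. Cover the remaining compact set by finitely many neighborhoods supplied by (T2). Stable localization persists at $\omega'$ by openness. Where Eq. (6) holds, (F3) shows that $Q'$ has spectral radius at least $e^{cM}$. Equation (4) then forces $|t'|+|d'|\ge K$.

*Range $M^{-3}/4\le|E|\le\eta$.* By parity we may assume $a_EE>0$. Equation (5) gives $\partial_E\xi_+(k,z_0)=a_E$ for every $k$. For small $\eta$, all eigenvalues of $\mathcal J$ therefore exceed their values at $E=0$ by at least $a_EE/2$. At $E=0$ we have $\mu_1=o(M^{-3})$, so Lemma 4 gives $D(z)\ge e^{(\ell-o(1))M}$. If $|t'|<K$, the first line of Eq. (8) gives $\gamma_2D(z^*)=-\gamma_1D(z)(1+o(1))$. The second line then gives $|d'|\ge K$.

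*Range $|E|\le M^{-3}/4$ with $|e|\ge K$.* Here $|t'|\ge K$ by Eq. (11).

*Range $|e|\le K$.* At $g=g^l$ we have $|v|\ge2K$, so $|d'|\ge K$ by Eq. (12). At $g=1$, the function $W'^2=t'^2/4-d'$ converges to $4$ together with its derivatives. It is even in $e$ and equals $4$ at $e=0$. Hence $W'=2+o(1)e^2$, while $|t'|/2=|e|(1+o(1))$. So Eq. (6) holds for every $e\ne0$ in this range.

This proves (i) and (ii). For (iii), fix $i$ so large that

$$\epsilon_0=\exp[-2\pi m(i-1)/a_g]<10^{-4}.$$

By Lemma 4, $\mu_i(0,V',g)$ vanishes at

$$g=1-\frac{2\pi(i-1)/a_g+o(1)}{M}.$$

Apply Lemma 5 at this crossing with $\hat V=V'$, and set $g^e=\hat g$. Then $(g^e)^{m'}\to\epsilon_0$. In the variables of this crossing, take $v=0$ and $e=1/\epsilon_0$. Equations (3), (11) and (12) give

$$F'+2=(1-\epsilon_0\xi)^2+o(1).$$

Since $|\xi|\le2\cosh1$ for $|\mathrm{Im}\,\theta|\le1/m'$, the hypothesis of Lemma 2(b) holds. ∎

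*Proof of Theorem 1.* Start at the threshold $(0,2)$. One application of Proposition 6 gives a threshold with $a_g>0$. Further applications, with integers $M_1,M_2,\dots$, give thresholds $(\omega_n,V_n)$, couplings $g_n^e<g_n^l<1$, and intervals $\mathcal I_n$ from Lemma 2(b). We take each $M_n$ large enough that $g_n^e>g_{n-1}^l$.

By compactness in $E$, the conclusions at $g_n^l$ and $g_n^e$ hold on a closed neighborhood of $(\omega_n,V_n)$. Choose the later integers so that these neighborhoods can be nested, with diameters tending to zero. The limit $(\omega,V)$ belongs to all of them. It is as close to $(0,2)$ as we wish.

Write $\omega_n=p_n/m_n$. Since $\omega_{n+1}-\omega_n=1/(m_nm_{n+1})$, we have $0<m_n(\omega-\omega_n)\to0$, so $\omega$ is irrational. With $\beta=\omega/2$ and $\lambda_n^{e,l}=2g_n^{e,l}$, this proves the alternation.

To obtain absolutely continuous spectrum, we follow the measure of the bands along the approximants, in the spirit of Ref. [22]. Fix $n$ and $g=g_n^e$. For $j\ge n$, let $\mathcal S_j$ be the set of $E\in\mathcal I_n$ such that $|F|<2$ for all real $\theta$ at $(\omega_j,V_j)$. Then $\mathcal S_n=\mathcal I_n$. We claim that $|\mathcal S_j\setminus\mathcal S_{j+1}|\to0$ as $M=M_{j+1}\to\infty$.

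It suffices to work on a compact interval inside $\mathcal S_j$. There the $m_j$-cell matrix is smoothly conjugate to a rotation $R(\theta)$, whose angle stays away from $\pi\mathbb Z$. At frequency $\omega_{j+1}$, the phase advances by $O(1/M)$ from block to block. In the same frame each block is thus a rotation up to $O(1/M)$.

The map $X\mapsto X-R^{-1}XR$ is invertible on symmetric traceless matrices. A further conjugation by $1+O(1/M)$ therefore makes each block a rotation up to $O(M^{-2})$. So the periodic chain at $\omega_{j+1}$ and $\theta=0$ has exponent $O(M^{-2})$ on the interval. By the Combes–Thomas bound $L\ge c\min\{1,\operatorname{dist}(E,\text{spectrum})\}$ [21], each of its $O(M)$ gaps removes a length $O(M^{-2})$.

In a band, the trace is $2\cos(2m_{j+1}k)$ and $|dE/dk|\le2$. The band energies at which $|F|\ge2-\delta$ therefore have total measure $O(\sqrt\delta)$. By Lemma 2(b), the variation of $F$ in $\theta$ is exponentially small in $M$. This proves the claim.

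We may thus choose $M_{j+1}$ so that $|\mathcal S_j\setminus\mathcal S_{j+1}|<2^{-j-1}|\mathcal I_n|$ for every $n\le j$. Then $\bigcap_j\mathcal S_j$ has positive measure. It lies in the limiting spectrum, because uniform hyperbolicity is an open condition. The exponent vanishes there by Lemma 2(b), and Kotani's theorem completes the proof. ∎

### E. Longer unit cells

*Proof of Theorem 2.* Write $q=2h$. Take $(\beta_0,V_0)$ from Theorem 1, and $N$ consecutive pairs of couplings $g_*=\lambda_n^{e,l}/2$, all greater than $\cos(2\pi/q)$. We let $V\to\infty$ and set

$$
\kappa=\frac{2^{h-1}}{hV^{h-1}},\qquad \beta=\frac{\beta_0}{h},\qquad g=\kappa g_*,\qquad \phi_v=\arccos\frac{\kappa V_0}{V}. \tag{14}
$$

The periodic potential is $\mathcal V_n=-V\sin2\pi\alpha n+O(\kappa)$. It equals $(-1)^l\kappa V_0$ at the sites $n=hl$, and has modulus at least $cV$ elsewhere.

*Energies $|E|\le4$.* Eliminate the sites outside $h\mathbb Z$. Each segment of $h-1$ sites produces a hopping $\pm\kappa(1+o(1))$, because

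$$\prod_{n=1}^{h-1}|\sin2\pi\alpha n|=h/2^{h-1}.$$

The two segments adjacent to a retained site have opposite leading potentials. Their level shifts cancel when $E$ and the $O(\kappa)$ terms are set to zero. The total shift is therefore $O((|E|+\kappa)/V^2)$. With $E=\kappa\mathcal E$, the reduced equation is

$$
\mathsf t_lu_{h(l+1)}+\mathsf t_{l-1}u_{h(l-1)}+\big[(-1)^lV_0+2g_*\cos(2\pi\beta_0l+\theta)\big]u_{hl}
=\big[\mathcal E+o(1+|\mathcal E|)\big]u_{hl},
$$

where $\mathsf t_l=\pm1+o(1)$. The errors are uniform on every fixed complex strip in $\theta$.

For $|\mathcal E|\ge10$, diagonal dominance excludes spectrum. For $|\mathcal E|\le10$, use the coordinates $(u_{hl},\mathsf t_{l-1}u_{h(l-1)})$. In them, the cell matrix converges, up to sign, to that of the dimer chain with parameters $(\beta_0,V_0,g_*)$.

At the localized couplings, (F2) gives a positive exponent on this whole range. At the extended couplings, Eq. (2) holds near a subcritical energy of the dimer chain. Spectrum is present there: take a finitely supported approximate eigenvector of the dimer chain, adjust its signs, and solve the equation on the eliminated sites.

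*Other energies.* Any remaining spectral energy has the form $E=Vx+O(1)$, where $x=-\sin2\pi\alpha n\ne0$. This value is taken on $\nu=1$ or $2$ sites of the cell. When $ge^\varepsilon$ equals $V^{1/3}$ or $V^{1/2}$, every $|E-w_n|$ is large, and

$$L(E,\varepsilon)=\nu(\ln g+\varepsilon)+{\sum_n}'\ln|E-\mathcal V_n|+o(1).$$

The sum runs over the other $q-\nu$ sites. The two values of $\varepsilon$ and their difference are all of order $\ln V$. Convex extrapolation to $\varepsilon=0$ therefore gives

$$L(E,0)\ge\nu\ln g+{\sum_n}'\ln|E-\mathcal V_n|-o(1). \tag{15}$$

For $\nu=1$ the right side tends to infinity. For $\nu=2$, use the Chebyshev identity

$$\prod_{n=1}^q(X+\sin2\pi\alpha n)=2^{1-q}\big[T_q(X)-(-1)^h\big].$$

At a double zero $x$, Chebyshev's differential equation gives $|T_q''(x)|=q^2/(1-x^2)$. The product of the remaining factors thus has modulus $2^{-q}q^2/(1-x^2)$. Since $\kappa^2V^{q-2}=2^q/q^2$, Eq. (15) becomes

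$$L(E,0)\ge\ln\frac{g_*^2}{1-x^2}-o(1).$$

This is positive for large $V$, because $|x|\ge\sin(2\pi/q)$ and $g_*>\cos(2\pi/q)$.

The chain therefore alternates $N$ times for all large $V$, at the couplings $\lambda=2\kappa g_*$. Openness of the two phases gives the open set of parameters. ∎

For example, at $\alpha=1/4$ the recoveries occur near $\lambda=2/V$, with $\phi_v\approx\pi/2-2/V^2$.

## IV. CONCLUSION

We have proved that the staggered Aubry–André–Harper chain can lose and regain absolutely continuous spectrum infinitely many times as the quasiperiodic strength increases. The recoveries constructed here come from crossings between levels of two wells that belong to different bands. Near such a crossing the trace of the transfer matrix is again that of the staggered chain, so the process repeats on an exponentially smaller scale.

The same mechanism operates for every $\alpha$ with even denominator, where two bands of the longer cell take the place of the dimer. Multiple reentrance is therefore not confined to $\alpha=1/2$. This corrects the general conclusion of Ref. [4]. It does not conflict with the data reported there, which were taken at other values of $\beta$, $V$ and $\phi_v$.

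The results have limits. The frequency in Theorem 1 is built from rapidly growing integers and may be Liouville. Its localized phases have a uniformly positive Lyapunov exponent and no absolutely continuous spectrum, but we do not claim pure point spectrum. The windows we construct are narrow, and we do not certify the particular windows seen in Ref. [4]. An infinite cascade at a Diophantine frequency, and the case of odd $q$, remain open.
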